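# Edgeworth expansions of all orders for damped slow-fast maps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the invariant distribution of a damped slow variable driven by a chaotic map or by another weakly dependent sequence. We prove that its distribution function has an Edgeworth expansion of every order in the time scale parameter, with explicit coefficients. The damping may be nonlinear, with several wells, and the forcing may be multiplicative. In contrast with the theory for sums, no Cramér, non-lattice, Markov or spectral condition is needed. For order $N$ it suffices that the forcing mixes at a polynomial rate whose exponent is linear in $N$, and linear growth of this exponent is necessary. For contracting systems with several slow variables, the expansion holds uniformly over convex sets.

## 1 Introduction

A slow variable that receives many small kicks from a chaotic system behaves much like a diffusion. In discrete time this is modelled by the map

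$$x_{n+1}=\Phi_\varepsilon(x_n,y_n):=x_n+\varepsilon a(x_n,y_n)+\varepsilon^2b(x_n,y_n,\varepsilon),\qquad y_{n+1}=g(y_n). \tag{1}$$

Convergence to a diffusion as $\varepsilon\to0$ is known for large classes of maps $g$ [10, 14], and rates have been obtained [2]. If $b$ is a restoring force, the slow variable settles into a stationary regime. One would like to know its distribution at small but positive $\varepsilon$.

Corrections to the limit have mostly been derived formally. For linear damping and Chebyshev forcing, two terms were computed by Beck [4] and by Williams and Beck [20]. The latter authors state that they must assume the validity of the expansion. Wouters [1] recognized these corrections as Edgeworth terms and computed the first one for a general map $g$, again without an error bound. Formal expansions of transition probabilities in nonlinear systems appear in [21].

Rigorous Edgeworth expansions are available for undamped sums, under conditions that control the characteristic function at high frequencies [7, 8, 11]. For damped systems there are Berry–Esseen bounds for discounted sums of independent variables [9], and Gaussian approximations with rates for constant step-size stochastic approximation [19]. Higher-order results include expansions of invariant measures of numerical schemes against smooth test functions [17], and refined steady-state approximations for particular Markov chains [6]. We know of no earlier proof of an expansion of arbitrary order for the stationary distribution function of (1).

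Here we prove such an expansion, with remainder $O(\varepsilon^{N+1})$ at order $N$. Apart from a non-zero variance, we ask only that the forcing be weakly dependent. It may take just two values, in which case the corresponding statement for sums already fails at first order.

The reason is the following. Since $\Phi_\varepsilon$ is increasing in $x$, the stationary probability of $(-\infty,x]$ is essentially the probability that the inverse recursion, started at $x$, escapes to $+\infty$. Once the orbit is far away, this event can be detected by a smooth function. No smoothing by the noise is therefore required.

The correspondence with the inverse recursion is Siegmund duality [3, 12, 16]. We combine it with perturbed test functions [15] and with the projected cumulants of Terwiel [18]. These three tools are classical. What is new is the uniform estimate of arbitrary order that they give here.

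Section 2 recalls the situation for sums and states our condition on the forcing. Section 3 contains the main theorem and its version in higher dimension. Section 4 gives all the coefficients for linear damping and shows that the mixing condition cannot be essentially weakened. The proofs are in the appendices.

## 2 Central limit theorems and Edgeworth expansions

Let $(y_n)_{n\in\mathbb Z}$ be a stationary sequence and $f$ a bounded function with $\mathbb Ef(y_0)=0$. For $t\in\{0,1,\dots\}^k$, let $\kappa(t)$ be the joint cumulant of $f(y_{-t_1}),\dots,f(y_{-t_k})$, and let $|t|=t_1+\dots+t_k$. Put

$$\Gamma_{k,i}=\sum_{\min t=0}|t|^i\kappa(t),\qquad \Gamma_k=\Gamma_{k,0}. \tag{2}$$

When correlations decay rapidly, the $k$-th cumulant of $\sum_{j=1}^nf(y_j)$ is $n\Gamma_k+O(1)$. Thus $\Gamma_2$ is the Green–Kubo variance, and $\Gamma_3,\Gamma_4$ are the coefficients that are written out in terms of correlation functions in [1].

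Expanding the cumulants produces an Edgeworth series, but does not show that the series approximates the distribution function. A normalized sum of $n$ independent signs has atoms of size of order $n^{-1/2}$, so no smooth function approximates its distribution function to a better order. For dependent sums, Götze and Hipp [11] assume exponential mixing, exponential approximability, an approximate Markov property and a conditional Cramér condition. We keep only polynomial versions of the first two.

### 2.1 Conditions on the fast variable

Let $y_n$ take values in a separable metric space $(Y,d_Y)$ of diameter at most one. In the deterministic case, $y_0$ is distributed according to a $g$-invariant probability measure $\mu$, and we use the two-sided stationary extension of the orbit.

**Condition $(M_q)$.** There are $\sigma$-fields $\mathcal D_j$, $j\in\mathbb Z$, with the following properties, where $\mathcal D_i^j=\sigma(\mathcal D_i,\dots,\mathcal D_j)$. For all $n\in\mathbb Z$ and $m\ge1$:

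1. there is a $\mathcal D_{n-m}^{n+m}$-measurable $y_{n,m}\in Y$ with $\mathbb E\,d_Y(y_n,y_{n,m})\le Cm^{-q}$;
2. $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|\le Cm^{-q}$ for $E\in\mathcal D_{-\infty}^n$ and $E'\in\mathcal D_{n+m}^\infty$.

We write $(M_\infty)$ if $(M_q)$ holds for every $q$.

Condition $(M_\infty)$ holds for the tripling map and the Chebyshev maps, whose orbits are Hölder functions of independent digits. It holds for mixing Axiom A basic sets with the equilibrium state of a Hölder potential [5], and for mixing piecewise $C^2$ uniformly expanding interval maps with their absolutely continuous invariant measure [13]. In these cases $\mathcal D_j$ records the partition element that contains $y_j$. Any stationary sequence that is strongly mixing at rate $m^{-q}$ satisfies $(M_q)$, with $\mathcal D_j=\sigma(y_j)$. Hölder observables are covered by replacing $d_Y$ with a power of itself.

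## 3 Nonlinearly damped multi-scale systems

Let $x\in\mathbb R$ and $\langle x\rangle=(1+x^2)^{1/2}$. A prime or $\partial$ denotes differentiation in $x$. We assume the following, uniformly in $y\in Y$ and $\varepsilon\in[0,1]$.

**(A1)** For all $j,l\ge0$, we have $|\partial^ja|\le C_j\langle x\rangle^{-j}$ and $|\partial^j\partial_\varepsilon^lb|\le C_{jl}\langle x\rangle^{1-j}$. The Lipschitz constants in $y$ of these derivatives obey the same bounds.

**(A2)** For all $x$, $\ \mathbb Ea(x,y_0)=0$ and $\sigma^2(x):=\sum_{k\in\mathbb Z}\mathbb E[a(x,y_0)a(x,y_k)]\ge c>0$.

**(A3)** $xb(x,y,\varepsilon)\le C-cx^2$.

Condition (A3) places no restriction on $b$ in bounded sets.

For small $\varepsilon$ we have $\Phi_\varepsilon'\ge\frac12$. By (A3) there is $R$ such that, for $|x|\ge R/\varepsilon$, the point $\Phi_\varepsilon(x,y)$ has the sign of $x$ and modulus at most $(1-c\varepsilon^2/2)|x|$. Every orbit therefore enters

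$$I_\varepsilon=[-R/\varepsilon,R/\varepsilon]$$

and stays there, and every invariant probability measure is carried by $I_\varepsilon\times Y$. A stationary solution exists: start at $R/\varepsilon$ at time $-n$ and take the monotone limit as $n\to\infty$.

### 3.1 Limiting distribution

The homogenized diffusion has variance $\sigma^2(x)$ and Itô drift

$$B(x)=\mathbb Eb(x,y_0,0)+\sum_{k\ge1}\mathbb E[a(x,y_0)a'(x,y_k)].$$

Its stationary density and distribution function are

$$\rho_0(x)=\frac{\text{const}}{\sigma^2(x)}\exp\int_0^x\frac{2B}{\sigma^2},\qquad F_0(x)=\int_{-\infty}^x\rho_0 .$$

They satisfy $\mathcal AF_0=0$, where

$$\mathcal Au=\tfrac12(\sigma^2u')'-Bu'. \tag{3}$$

### 3.2 Corrections to the limiting distribution

Let $\Psi_\varepsilon(\cdot,y)$ be the inverse of $\Phi_\varepsilon(\cdot,y)$. Define differential operators $V_k(y)$ by the Taylor expansion

$$u(\Psi_\varepsilon(x,y))\sim u(x)+\sum_{k\ge1}\varepsilon^kV_k(y)u(x).$$

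Since $\Psi_\varepsilon=x-\varepsilon a+\varepsilon^2(aa'-b)+\dots$, the first two are

$$V_1=-a\partial,\qquad V_2=(aa'-b)\partial+\tfrac12a^2\partial^2, \tag{4}$$

with $b$ evaluated at $\varepsilon=0$. Let $Q=1-\mathbb E$, acting on everything to its right, and set

$$\mathcal K_k=\sum_{r=1}^k\ \sum_{\substack{k_1+\dots+k_r=k\\k_i\ge1}}\ \sum_{0=t_1<\dots<t_r}\mathbb E\big[V_{k_1}(y_{-t_1})\,Q\,V_{k_2}(y_{-t_2})\,Q\cdots Q\,V_{k_r}(y_{-t_r})\big]. \tag{5}$$

We will see that $\mathcal K_1=0$ and $\mathcal K_2=\mathcal A$. The corrections $F_k$ are the Schwartz solutions of

$$\mathcal AF_k=-\sum_{j=0}^{k-1}\mathcal K_{k+2-j}F_j,\qquad k\ge1. \tag{6}$$

Each of these equations is solved by two integrations. We write $\rho_k=F_k'$.

**Theorem 1.** *Let $N\ge0$. Assume (A1)–(A3) and $(M_q)$ with $q=8(N+4)$. Then the series (5) converge for $k\le N+2$, and (6) determines unique Schwartz functions $F_1,\dots,F_N$. There are $C,\varepsilon_0>0$ such that*

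$$\sup_{x\in\mathbb R}\Big|\mathbb P(x_n\le x)-\sum_{k=0}^N\varepsilon^kF_k(x)\Big|\le C\varepsilon^{N+1} \tag{7}$$

*for $0<\varepsilon\le\varepsilon_0$, for $n\ge C\varepsilon^{-2}\log(1/\varepsilon)$, and for every random initial value $x_0\in I_\varepsilon$, however it depends on $(y_k)$.*

*In particular, (7) holds for every stationary solution, and for the $x$-marginal of every invariant probability measure of (1) that projects to $\mu$.*

The case $N=0$ is a Berry–Esseen bound. Since $N$ is arbitrary, we also obtain tail weights and a local limit theorem at every polynomial scale.

**Corollary 2.** *Assume (A1)–(A3) and $(M_\infty)$, and let $X$ have a stationary distribution of the slow variable. For all positive integers $N,p,L$ and small $\varepsilon$,*

$$\Big|\mathbb P(X\le x)-\sum_{k=0}^N\varepsilon^kF_k(x)\Big|\le C\varepsilon^{N+1}\langle x\rangle^{-p}, \tag{8}$$

*and, uniformly in $x$ and in $\varepsilon^L\le\eta\le1$,*

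$$\eta^{-1}\,\mathbb P(x<X\le x+\eta)=\rho_0(x)+O(\varepsilon+\eta). \tag{9}$$

As an example, take $a=f(y)$ and $b=b(x)$. Then $V_3=fb'\partial+fb\,\partial^2-\frac16f^3\partial^3$. The terms containing $b$ drop out of (5) for $k=3$, leaving $\mathcal K_3=-\frac16\Gamma_3\partial^3$. Equation (6) becomes $\frac12\sigma^2\rho_0\,(\rho_1/\rho_0)'=\frac16\Gamma_3\rho_0''$, so

$$\rho_1(x)=\frac{2\Gamma_3}{3\sigma^4}\,\rho_0(x)\Big(b(x)+\frac2{\sigma^2}\int_0^xb^2-\text{const}\Big),$$

where the constant is fixed by $\int\rho_1=0$. For $b(x)=-x$ this is the Hermite correction found in [1].

### 3.3 Several slow variables

In higher dimension, contraction can take the place of monotonicity. Let $x\in\mathbb R^d$ and $a=f(y)$, with $f$ Lipschitz and centred. Suppose that $\Sigma=\sum_{k\in\mathbb Z}\mathbb E[f(y_0)f(y_k)^T]$ is positive definite. Suppose also that $b$ satisfies (A1), with $j$ the order of a partial derivative, and that

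$$(x-x')\cdot\big(b(x,y,\varepsilon)-b(x',y,\varepsilon)\big)\le-c|x-x'|^2. \tag{10}$$

**Theorem 3.** *Under these assumptions and $(M_\infty)$, let $X$ have the stationary distribution of the slow variable. Let $\rho_0$ be the stationary density of the diffusion with drift $\bar b=\mathbb Eb(\cdot,y_0,0)$ and covariance $\Sigma$. There are Schwartz functions $\rho_1,\rho_2,\dots$ such that, for every $N$,*

$$\sup_{A\ \mathrm{convex}}\Big|\mathbb P(X\in A)-\sum_{k=0}^N\varepsilon^k\int_A\rho_k\Big|=O(\varepsilon^{N+1}).$$

The $\rho_k$ solve the hierarchy (5)–(6), with $V_k$ taken from the action of $\Phi_\varepsilon$ on densities; see Appendix C.

## 4 Linearly damped multi-scale systems

The system of [1, 4, 20] is

$$x_{n+1}=e^{-\tau}x_n+\sqrt\tau f(y_n), \tag{11}$$

where we take $f$ Lipschitz and centred, with $\Gamma_2>0$. It satisfies (A1)–(A3) with $\varepsilon=\sqrt\tau$. Its stationary law is that of $X=\sqrt\tau\sum_{j\ge0}e^{-j\tau}f(y_{-j})$.

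### 4.1 Corrections to the limiting distribution

For $k\ge2$, define numbers $c_{k,j}$ by the identity of formal series

$$\sum_{j\ge0}c_{k,j}\tau^j=\frac{\tau}{1-e^{-k\tau}}\sum_{i\ge0}\frac{(-\tau)^i}{i!}\Gamma_{k,i}. \tag{12}$$

In particular, $c_{k,0}=\Gamma_k/k$ and $c_{2,1}=(\Gamma_2-\Gamma_{2,1})/2$. Let $\mathbf n$ be the centred normal density with variance $s^2=\Gamma_2/2$.

**Theorem 4.** *Under $(M_\infty)$, the expansion (8) holds for (11), with*

$$\sum_{k\ge0}\varepsilon^k\rho_k=\exp\Bigg(\sum_{\substack{k\ge2,\ j\ge0\\(k,j)\ne(2,0)}}\varepsilon^{k-2+2j}\frac{c_{k,j}}{k!}(-\partial)^k\Bigg)\mathbf n \tag{13}$$

*as formal series in $\varepsilon$.*

In terms of the Hermite polynomials $H_k$, defined by $(-\partial)^k\mathbf n=s^{-k}H_k(x/s)\,\mathbf n$, the first terms are

$$\rho_1=\frac{c_{3,0}}{6s^3}H_3\Big(\frac xs\Big)\mathbf n,\qquad \rho_2=\Big[\frac{c_{2,1}}{2s^2}H_2\Big(\frac xs\Big)+\frac{c_{4,0}}{24s^4}H_4\Big(\frac xs\Big)+\frac{c_{3,0}^2}{72s^6}H_6\Big(\frac xs\Big)\Big]\mathbf n .$$

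Taking the $f(y_n)$ to be independent signs, we see that Bernoulli convolutions with parameter tending to one have Edgeworth expansions of every order, with no exceptional parameters.

### 4.2 The Chebyshev map

Let $g(y)=2y^2-1$ and $f(y)=y$, so that $y_n=\cos(2^n\vartheta)$ with $\vartheta$ uniform. The moment $\mathbb E[y_{n_1}\cdots y_{n_k}]$ is $2^{-k}$ times the number of sign choices with $\sum\pm2^{n_i}=0$. Up to order and translation, the non-zero joint cumulants of order at most four are as follows.

| Times | $(0,0)$ | $(0,0,1)$ | $(0,0,0,0)$ | $(0,0,1,2)$ |
|---|---|---|---|---|
| Cumulant | $1/2$ | $1/4$ | $-3/8$ | $1/8$ |
| Orderings | $1$ | $3$ | $1$ | $12$ |

Hence $s^2=c_{2,1}=c_{3,0}=\frac14$ and $c_{4,0}=\frac9{32}$. This gives

$$\rho_0+\sqrt\tau\rho_1+\tau\rho_2=\sqrt{\tfrac2\pi}\,e^{-2x^2}\Big[1+\sqrt\tau\big(\tfrac83x^3-2x\big)+\tau\big(\tfrac{32}9x^6-\tfrac{31}3x^4+\tfrac{15}2x^2-\tfrac{37}{48}\big)\Big],$$

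which is the formal result of [20]. Theorem 4 proves that its integral approximates the true distribution function with error $O(\tau^{3/2})$.

### 4.3 Slowly decaying correlations

The exponent $q$ in Theorem 1 must grow linearly with $N$.

**Proposition 5.** *Let $q>2$ with $2q\notin\mathbb Z$. There is a deterministic system (11) satisfying $(M_q)$ and $\Gamma_2>0$ whose stationary law violates (7) for every $N>2q+1$, whatever Schwartz functions $F_1,\dots,F_N$ are used.*

## 5 Conclusions

We have shown that the stationary distribution of a damped slow variable has an Edgeworth expansion of arbitrary order. For linear damping, this proves the corrections of [1, 4, 20] at the level of distribution functions and extends them to all orders. For nonlinear damping and multiplicative forcing, the corrections are given by (5) and (6). The arithmetic conditions needed for sums play no role.

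The results have some limits. We do not assert that the series converges or that the invariant measure has a density. We do not treat feedback from $x$ to $y$, and we require contraction when there are several slow variables. The smallest admissible mixing exponent lies between about $N/2$ and $8(N+4)$, and we have not determined it.

## Appendix A. Derivation of the expansion coefficients

Throughout the appendices, $\varepsilon$ is small. The constants $C,c>0$ may change from line to line and do not depend on $\varepsilon$, on time, or on initial values.

We work with the reversed sequence $w_k=y_{n-1-k}$, whose law does not depend on $n$. Condition $(M_q)$ is symmetric under time reversal. We relabel the $\sigma$-fields so that it holds for $(w_k)$, with approximations $w_{k,m}$.

For a function $Z$ of finitely many $w_t$, let $\|Z\|$ be its supremum norm plus the sum of its Lipschitz constants in the separate variables. Then $\|Z_1Z_2\|\le\|Z_1\|\,\|Z_2\|$ and $\|QZ\|\le2\|Z\|$.

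**Lemma A.1.** *Let $l\ge1$, and let $Z_2$ be a function of finitely many $w_t$ with $t\ge k+l$.*

1. *If $Z_1$ is $\mathcal D_{-\infty}^{k+\lfloor l/3\rfloor}$-measurable and $|Z_1|\le1$, then $|\mathrm{Cov}(Z_1,Z_2)|\le C\|Z_2\|l^{-q}$.*
2. *If $Z_1$ is a function of finitely many $w_t$ with $t\le k$, then $|\mathrm{Cov}(Z_1,Z_2)|\le C\|Z_1\|\,\|Z_2\|l^{-q}$.*

*Proof.* We may assume $l\ge3$. Replacing each $w_t$ in $Z_2$ by $w_{t,\lfloor l/3\rfloor}$ changes $Z_2$ by at most $C\|Z_2\|l^{-q}$ in $L^1$. The new variable is measurable with respect to $\mathcal D_{k+l-\lfloor l/3\rfloor}^\infty$. The covariance of two bounded variables is at most four times the strong mixing coefficient times the product of their supremum norms. This gives part 1. For part 2, make the same replacement in $Z_1$. ∎

Let $S^p$ be the space of smooth functions with $|u^{(j)}(x)|\le C_j\langle x\rangle^{p-j}$ for all $j\ge0$, with the best constants $C_j$ as seminorms. The Schwartz space is $\bigcap_pS^p$.

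By (A1), $\Phi_\varepsilon(\cdot,y)$ and its $\varepsilon$-derivatives are bounded in $S^1$. Differentiating $\Phi_\varepsilon(\Psi_\varepsilon)=x$ repeatedly and using $\Phi_\varepsilon'\ge\frac12$ gives the same for $\Psi_\varepsilon$. Also,

$$|\Psi_\varepsilon(x,y)-x|\le C\varepsilon\langle x\rangle,\qquad|\Psi_\varepsilon(x,y)-\Psi_\varepsilon(x,y')|\le C\varepsilon\langle x\rangle\,d_Y(y,y'). \tag{14}$$

The $\varepsilon$-derivatives of $\Psi_\varepsilon$ at zero are polynomials in the derivatives of $a$ and $b$, and their Lipschitz constants in $y$ also obey the $S^1$ bounds. The chain rule therefore gives

$$V_k(y)=\sum_{j=1}^kv_{kj}(x,y)\partial^j,\qquad\|\partial^iv_{kj}(x,\cdot)\|\le C\langle x\rangle^{j-i}. \tag{15}$$

If $u'\in S^{-2}$, then $V_ku\in S^{-1}$, and Taylor's theorem in $\varepsilon$ yields, for each $K\ge0$,

$$\Big|u(\Psi_\varepsilon(x,y))-u(x)-\sum_{k=1}^K\varepsilon^kV_k(y)u(x)\Big|\le C\varepsilon^{K+1}\langle x\rangle^{-1}. \tag{16}$$

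The constant is bounded by a multiple of finitely many seminorms of $u'$.

Let $\mathcal K_k^{(m)}$ be the part of (5) in which all gaps $t_{i+1}-t_i$ are at most $m$.

**Lemma A.2.** *For $k\le q$, the series (5) converges to an operator $\sum_{j=1}^k\kappa_{kj}\partial^j$ with $\kappa_{kj}\in S^j$. The coefficient of $\partial^j$ in $\mathcal K_k-\mathcal K_k^{(m)}$ is $O(m^{k-1-q})$ in $S^j$. Moreover, $\mathcal K_1=0$ and $\mathcal K_2=\mathcal A$.*

*Proof.* Differentiation commutes with $Q$. By (15), each summand of (5) is a finite sum of terms $\mathbb E[f_1Qf_2\cdots Qf_r]\,\partial^j$ with $1\le j\le k$. Here $f_i$ is a function of $x$ and $w_{t_i}$, and $\prod_i\|f_i\|\le C\langle x\rangle^j$.

For $r\ge2$, let $l=t_{i+1}-t_i$ be the largest gap. Since $Q$ is self-adjoint on $L^2$,

$$\mathbb E[f_1Qf_2\cdots Qf_r]=\mathrm{Cov}\big(f_iQf_{i-1}\cdots Qf_1,\ f_{i+1}Qf_{i+2}\cdots Qf_r\big).$$

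By Lemma A.1 this is $O(l^{-q}\langle x\rangle^j)$. Each $x$-derivative gains a factor $\langle x\rangle^{-1}$. There are $O(l^{k-2})$ choices of times with largest gap $l$. Summing over $l$ proves the first two assertions.

By (A2), $\mathbb EV_1=0$, so $\mathcal K_1=0$. By (4),

$$\mathcal K_2=\mathbb EV_2+\sum_{t\ge1}\mathbb E\big[a(x,y_0)\,\partial\,a(x,y_{-t})\,\partial\big].$$

The coefficient of $\partial^2$ is $\frac12\sigma^2$. The coefficient of $\partial$ is

$$\mathbb E[aa'-b]+\sum_{t\ge1}\mathbb E[a(x,y_t)a'(x,y_0)]=\tfrac12(\sigma^2)'-B.\qquad∎$$

Lemma A.1 also shows that $\sigma^2\in S^0$ and that the series in $B$ belongs to $S^{-1}$. By (A2) and (A3) we can thus write

$$\mathcal A=\tfrac12\sigma^2(\partial^2+\gamma\partial),\qquad\gamma\in S^1,\qquad x\gamma(x)\ge cx^2-C.$$

The density $\rho_0$ is proportional to $\exp(-\int_0^x\gamma)$, so it is a Schwartz function.

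**Lemma A.3.** *For every $p>0$, the operator $\mathcal A$ is a bijection of $S^{-p}$. If $u\in S^{-p}$ and $\mathcal Au\le0$, then $u\ge0$.*

*Proof.* First, if $v'+\gamma v=O(\langle x\rangle^{-r})$ with $r\ge0$, then $v=O(\langle x\rangle^{-r-1})$. Indeed, on a half-line $[x_*,\infty)$ with $x_*$ large, a large multiple of $x^{-r-1}$ is a supersolution that dominates $\pm v$ at $x_*$, and hence everywhere on the half-line. The negative half-line is treated by reflection.

Given $h\in S^{-p}$, let $v$ solve $v'+\gamma v=2h/\sigma^2$. Differentiating $j$ times gives

$$(v^{(j)})'+\gamma v^{(j)}=(2h/\sigma^2)^{(j)}-\sum_{i=1}^j\binom ji\gamma^{(i)}v^{(j-i)}.$$

By induction on $j$, the right side is $O(\langle x\rangle^{-p-j})$ and $v^{(j)}=O(\langle x\rangle^{-p-j-1})$. Add a multiple of $\rho_0$ to $v$ so that $\int v=0$. Then $u=\int_{-\infty}^xv$ lies in $S^{-p}$ and solves $\mathcal Au=h$. It is unique, because the kernel of $\mathcal A$ is spanned by $1$ and $F_0$.

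Finally, $\mathcal Au=\frac12\sigma^2\rho_0\,(u'/\rho_0)'$. If $\mathcal Au\le0$, then $u$ is a concave function of the coordinate $F_0(x)\in(0,1)$ that vanishes at both ends. Hence $u\ge0$. ∎

The operators $\mathcal K_k$ have no term of order zero, and $F_0'$ is a Schwartz function. By induction, the right side of (6) is a Schwartz function, and Lemma A.3 gives a unique Schwartz solution $F_k$.

## Appendix B. Derivation of the Edgeworth expansion for one slow variable

We prove Theorem 1. Put

$$m=\lceil\varepsilon^{-1/4}\rceil,\qquad\delta=\varepsilon^{N+4},\qquad h(x)=\langle x\rangle^{-1}.$$

The choice $q=8(N+4)$ gives $m^{-q}\le\delta^2$.

### B.1 Correctors

Let $\theta$ be the shift that replaces each $w_t$ by $w_{t+1}$. Let $2\le K\le2N+4$ and $u'\in S^{-2}$. Define $W^{(0)}=u$ and, for $1\le k\le K$,

$$U^{(k)}=\sum_{i=1}^kV_i(w_0)\,\theta W^{(k-i)},\qquad W^{(k)}=\sum_{l=0}^{m-1}\theta^lQU^{(k)}. \tag{17}$$

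These are functions of $x$ and of finitely many $w_t$ with $t\ge0$. By (15) and induction,

$$\|\partial^jU^{(k)}(x)\|\le Cm^{k-1}\langle x\rangle^{-1-j},\qquad\|\partial^jW^{(k)}(x)\|\le Cm^k\langle x\rangle^{-1-j}. \tag{18}$$

Iterating (17) gives $\mathbb EU^{(k)}=\mathcal K_k^{(m)}u$. We also have $\mathbb EW^{(k)}=0$ and

$$\theta W^{(k)}-W^{(k)}=\theta^mQU^{(k)}-QU^{(k)}.$$

Set $W=\sum_{k=0}^K\varepsilon^kW^{(k)}$ and $U=\sum_{k=1}^K\varepsilon^kU^{(k)}$. Then

$$\mathbb EW=u,\qquad|W-u|\le C\varepsilon^{3/4}h,\qquad|W'|\le C\langle x\rangle^{-2}. \tag{19}$$

For each realization, apply (16) to $\theta W^{(j)}$ at order $K-j$. Summing over $j$ gives

$$(\theta W)(\Psi_\varepsilon(x,w_0))=\theta W(x)+U(x)+\mathcal R(x),\qquad|\mathcal R|\le C\varepsilon^{K+1}m^Kh\le C\varepsilon^{1+3K/4}h.$$

Subtracting $W$, we obtain the basic identity

$$(\theta W)(\Psi_\varepsilon(x,w_0))-W(x)=\sum_{k=2}^K\varepsilon^k\mathcal K_k^{(m)}u(x)+\theta^mQU(x)+\mathcal R(x). \tag{20}$$

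### B.2 The inverse recursion

Write $\hat w_k=w_{k,\lfloor m/3\rfloor}$, so that $\mathbb E\,d_Y(w_k,\hat w_k)\le C\delta^2$. Fix $x\in\mathbb R$ and define two sequences by

$$z_0^\pm=x,\qquad z_{k+1}^\pm=\Psi_\varepsilon(z_k^\pm\pm\delta,\hat w_k).$$

Let $z_k$ denote either one. It is $\mathcal D_{-\infty}^{k+\lfloor m/3\rfloor}$-measurable. Put $W_k=\theta^kW$.

**Lemma B.1.** *For every $k\ge0$,*

$$\Big|\mathbb EW_{k+1}(z_{k+1})-\mathbb EW_k(z_k)-\sum_{j=2}^K\varepsilon^j\,\mathbb E(\mathcal K_ju)(z_k)\Big|\le C\varepsilon^{1+3K/4}\,\mathbb Eh(z_k)+C\delta.$$

*Proof.* By (14), the points $z_{k+1}$ and $\Psi_\varepsilon(z_k,w_k)$ lie within $C\varepsilon\langle z_k\rangle$ of $z_k$. They lie within $C\delta+C\varepsilon\langle z_k\rangle d_Y(w_k,\hat w_k)$ of each other. The bound on $W'$ in (19) therefore gives

$$\mathbb E\big|W_{k+1}(z_{k+1})-W_{k+1}(\Psi_\varepsilon(z_k,w_k))\big|\le C\delta.$$

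Now shift (20) by $\theta^k$ and evaluate it at $z_k$. By Lemma A.2, replacing $\mathcal K_j^{(m)}$ by $\mathcal K_j$ costs at most $C\varepsilon^jm^{j-1-q}\le C\delta$. The remainder $\mathcal R$ gives the first term of the stated bound.

It remains to treat $\zeta=\theta^{k+m}QU$. For each fixed argument, this function is centred and depends only on $w_t$ with $t\ge k+m$. By (18), $\zeta(-\infty)=0$ and $\|\zeta'(\xi)\|\le C\langle\xi\rangle^{-2}$. Fubini's theorem and part 1 of Lemma A.1 give

$$|\mathbb E\zeta(z_k)|=\Big|\int_{\mathbb R}\mathrm{Cov}\big(\mathbf 1_{\{\xi<z_k\}},\zeta'(\xi)\big)\,d\xi\Big|\le Cm^{-q}\le C\delta.\qquad∎$$

### B.3 Escape to infinity

Choose $c_0>0$ with $c_0|\mathcal Ah|\le h/2$, and put $G=-\mathcal A^{-1}h+c_0h$. Lemma A.3 gives

$$G\in S^{-1},\qquad c_0h\le G\le Ch,\qquad\mathcal AG\le-h/2.$$

Apply Lemma B.1 with $u=G$ and $K=2$. By (19), the corresponding function $W$ lies between $ch$ and $Ch$. Hence $e_k=\mathbb EW_k(z_k)$ satisfies

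$$e_{k+1}\le e_k-\big(\tfrac12\varepsilon^2-C\varepsilon^{5/2}\big)\mathbb Eh(z_k)+C\delta\le(1-c\varepsilon^2)e_k+C\delta.$$

It follows that $\mathbb Eh(z_k)\le C(e^{-c\varepsilon^2k}+\varepsilon^{N+2})$, uniformly in the starting point $x$.

Take $T=\lceil C_1\varepsilon^{-2}\log(1/\varepsilon)\rceil$ with $C_1$ large. Then $T\le\varepsilon^{-3}$ for small $\varepsilon$, and

$$\mathbb Eh(z_T)\le C\varepsilon^{N+2},\qquad\sum_{k<T}\mathbb Eh(z_k)\le C\varepsilon^{-2}. \tag{21}$$

### B.4 The escape probability

Now take $u=\sum_{j=0}^N\varepsilon^jF_j$ and $K=2N+4$. The seminorms of $u'$ are bounded independently of $\varepsilon$. By (6), all terms of order at most $\varepsilon^{N+2}$ in $\sum_{j=2}^K\varepsilon^j\mathcal K_ju$ cancel. This sum is therefore bounded by $C\varepsilon^{N+3}h$. Also, $1+3K/4\ge N+3$.

Sum Lemma B.1 over $k<T$. Using (21) and $\mathbb EW_0(x)=u(x)$, we get

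$$|\mathbb EW_T(z_T)-u(x)|\le C\varepsilon^{N+3}\varepsilon^{-2}+CT\delta\le C\varepsilon^{N+1}.$$

By (19), $|W_T(z)-\mathbf 1_{\{z\ge0\}}|\le Ch(z)$. Moreover, $\mathbf 1_{\{|z|\le R/\varepsilon\}}\le C\varepsilon^{-1}h(z)$. The first bound in (21) thus gives

$$\mathbb P(z_T^-\ge R/\varepsilon)=u(x)+O(\varepsilon^{N+1}),\qquad\mathbb P(z_T^+\ge-R/\varepsilon)=u(x)+O(\varepsilon^{N+1}). \tag{22}$$

### B.5 Comparison with the slow variable

Let $n\ge T$ and $\xi_k=x_{n-k}$ for $0\le k\le T$. Then $\xi_k\in I_\varepsilon$, and $\xi_k=\Phi_\varepsilon(\xi_{k+1},w_k)$ for $k<T$.

Let $E$ be the event that $d_Y(w_k,\hat w_k)\le\delta$ for all $k<T$. By Markov's inequality, $\mathbb P(E^c)\le CT\delta\le C\varepsilon^{N+1}$.

On $I_\varepsilon$, the Lipschitz constant of $\Phi_\varepsilon$ in $y$ is at most $C\varepsilon\le1$. On the event $E$ we therefore have $|\xi_k-\Phi_\varepsilon(\xi_{k+1},\hat w_k)|\le\delta$. Since $\Phi_\varepsilon$ is increasing,

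$$\xi_k\le z_k^+\ \Longrightarrow\ \xi_{k+1}\le z_{k+1}^+,\qquad\qquad\xi_{k+1}\le z_{k+1}^-\ \Longrightarrow\ \xi_k\le z_k^-.$$

Iterating these implications and using $|\xi_T|\le R/\varepsilon$ gives

$$E\cap\{z_T^-\ge R/\varepsilon\}\subset\{x_n\le x\},\qquad E\cap\{x_n\le x\}\subset\{z_T^+\ge-R/\varepsilon\}.$$

These inclusions hold path by path, so no independence of $x_0$ is needed. Together with (22), they prove (7). For an invariant measure, draw $x_0$ from its conditional law given $y_0$. Then $x_0\in I_\varepsilon$, and the law of $x_n$ does not depend on $n$. ∎

*Proof of Corollary 2.* For $x\in I_\varepsilon$, apply (7) at order $N+p$. Then (8) follows from $\varepsilon^p\le C\langle x\rangle^{-p}$ and the rapid decay of $F_{N+1},\dots,F_{N+p}$.

For $x\notin I_\varepsilon$, the probability in (8) equals $\mathbf 1_{\{x>0\}}$. The sum differs from this by $O(\langle x\rangle^{-p-N-1})$, which is $O(\varepsilon^{N+1}\langle x\rangle^{-p})$.

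For (9), apply (7) at order $L$ at the points $x$ and $x+\eta$, and divide the difference by $\eta$. ∎

## Appendix C. Derivation of the Edgeworth expansion for several slow variables

We prove Theorem 3. By (10) and (A1), $\Phi_\varepsilon(\cdot,y)$ is a diffeomorphism that contracts distances by a factor $1-c\varepsilon^2$. Hence the stationary solution is unique, and it is bounded by $R/\varepsilon$ for some $R$.

The action on densities is $P_\varepsilon(y)\rho=(\rho\circ\Psi_\varepsilon)\det D\Psi_\varepsilon$. We now let $V_k(y)$ denote the Taylor coefficients of $P_\varepsilon(y)$. In particular,

$$V_1=-f\cdot\nabla,\qquad V_2\rho=\tfrac12(f\cdot\nabla)^2\rho-\mathrm{div}(b\rho).$$

All derivatives of $\Psi_\varepsilon$ grow at most linearly, and $\langle\Psi_\varepsilon\rangle$ is comparable to $\langle x\rangle$. The Taylor expansion therefore holds in the Schwartz space, uniformly in $y$. The coefficients of $V_k$, their derivatives and their Lipschitz constants in $y$ are polynomially bounded. Conservation of mass gives $\int V_k\rho=0$.

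The proof of Lemma A.2 now shows that (5) defines continuous operators on the Schwartz space, with the same truncation error. We have $\int\mathcal K_k\rho=0$, $\mathcal K_1=0$, and

$$\mathcal K_2\rho=\tfrac12\Sigma:\nabla^2\rho-\mathrm{div}(\bar b\rho).$$

**Lemma C.1.** *The diffusion with drift $\bar b$ and covariance $\Sigma$ has a stationary density $\rho_0$ in the Schwartz space. For every Schwartz function $\psi$ with $\int\psi=0$, the equation $\mathcal K_2\rho=\psi$ has a Schwartz solution with $\int\rho=0$.*

*Proof.* Let $X_t^x$ be the diffusion started at $x$. By (10), solutions driven by the same noise satisfy $|X_t^x-X_t^{x'}|\le e^{-ct}|x-x'|$. Itô's formula gives $\sup_t\mathbb E|X_t^x|^p\le C_p\langle x\rangle^p$. There is thus a unique stationary law $\rho_0$, and all its moments are finite.

Define a distribution by

$$\rho(\varphi)=-\int_0^\infty\!\!\int\psi(x)\,\mathbb E\big[\varphi(X_t^x)-\varphi(X_t^0)\big]\,dx\,dt.$$

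If $|\nabla\varphi|\le\langle x\rangle^p$, the expectation is $O(e^{-ct}\langle x\rangle^{p+1})$, so $|\rho(\varphi)|\le C_p$. Clearly $\rho(1)=0$. Dynkin's formula and $\int\psi=0$ give $\mathcal K_2\rho=\psi$ in the sense of distributions.

Let $\mathcal H^r$ be the space of distributions whose product with every polynomial lies in the Sobolev space $H^r$. By Sobolev embedding, $\rho$ and $\rho_0$ belong to $\mathcal H^{-d-1}$. If $\rho\in\mathcal H^r$, then

$$\big(1-\tfrac12\Sigma:\nabla^2\big)\rho=\rho-\mathrm{div}(\bar b\rho)-\psi\in\mathcal H^{r-1}.$$

Dividing the Fourier transform by $1+\frac12\xi\cdot\Sigma\xi$ shows that $\rho\in\mathcal H^{r+1}$. Hence $\rho\in\bigcap_r\mathcal H^r$, which is the Schwartz space. The same argument with $\psi=0$ applies to $\rho_0$. ∎

Use Lemma C.1 to solve $\mathcal K_2\rho_k=-\sum_{j<k}\mathcal K_{k+2-j}\rho_j$ with $\int\rho_k=0$ for $k\ge1$. Put

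$$M=2N+2,\qquad K=2M+4,\qquad q=8(M+4),\qquad u=\sum_{j=0}^M\varepsilon^j\rho_j.$$

Define $m$, $\hat w_k$, $U$ and $W$ as in Appendix B, using the present $V_k$. Then $W$ is bounded in the Schwartz space, $\int W=1$ and $\mathbb EW=u$. The computation leading to (20), together with the equations for the $\rho_k$, gives

$$P_\varepsilon(w_0)\theta W-W=\theta^mQU+O_{L^1(dx)}(\varepsilon^{M+3}). \tag{23}$$

Let $|\varphi|\le1$, with Lipschitz constant $\Lambda$, and put

$$\varphi_k=\varphi\circ\Phi_\varepsilon(\cdot,\hat w_0)\circ\dots\circ\Phi_\varepsilon(\cdot,\hat w_{k-1}).$$

Then $\int\varphi_{k+1}W_{k+1}=\int\varphi_k\,P_\varepsilon(\hat w_k)W_{k+1}$. Replacing $\hat w_k$ by $w_k$ in the last integral costs at most $Cd_Y(w_k,\hat w_k)$, whose mean is $O(m^{-q})$.

Each $\varphi_k(x)$ is bounded by one and is $\mathcal D_{-\infty}^{k+\lfloor m/3\rfloor}$-measurable. Part 1 of Lemma A.1 therefore gives $\mathbb E\int\varphi_k\,\theta^{k+m}QU=O(m^{-q})$.

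Summing (23) over $k<T$, where $T=\lceil C_1\varepsilon^{-2}\log(1/\varepsilon)\rceil\le\varepsilon^{-3}$, we obtain

$$\mathbb E\int\varphi_TW_T=\int\varphi u+O(\varepsilon^M).$$

For the stationary solution $x_n$, contraction gives

$$|\varphi_T(x)-\varphi(x_n)|\le\Lambda\Big(e^{-c\varepsilon^2T}(|x|+R/\varepsilon)+\sum_{k<T}d_Y(w_k,\hat w_k)\Big).$$

Integrate this against $|W_T|$ and use $\int W_T=1$. For $C_1$ large, we conclude that

$$\Big|\mathbb E\varphi(X)-\int\varphi u\Big|\le C(1+\Lambda)\varepsilon^M. \tag{24}$$

Finally, let $A$ be convex and $\eta=\varepsilon^{N+1}$. The indicator of $A$ lies between the functions

$$\min\big(1,\ \mathrm{dist}(x,A^c)/\eta\big)\qquad\text{and}\qquad\max\big(0,\ 1-\mathrm{dist}(x,A)/\eta\big).$$

Both have Lipschitz constant $1/\eta$, and they agree with the indicator outside the $\eta$-neighbourhood of $\partial A$. By convexity, this neighbourhood meets each unit cube in volume at most $C\eta$, uniformly in $A$. Since $u$ decays rapidly, (24) gives

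$$\Big|\mathbb P(X\in A)-\int_Au\Big|\le C(\varepsilon^M/\eta+\eta)\le C\varepsilon^{N+1}.$$

The terms of $u$ of order greater than $N$ are absorbed in the error. ∎

## Appendix D. Cumulants of the linearly damped system

*Proof of Theorem 4.* Write each multi-index as a multiple of $(1,\dots,1)$ plus a multi-index with minimum zero. By stationarity, the $k$-th cumulant of $X$ is

$$\frac{\tau^{k/2}}{1-e^{-k\tau}}\sum_{\min t=0}e^{-\tau|t|}\kappa(t). \tag{25}$$

Split the times $t_i$ at their largest gap $l$, which is at least $(\max t)/k$. By Lemma A.1, each mixed moment differs by $O(l^{-q})$ from its value when the two groups are independent. In that case the joint cumulant vanishes. Thus $\kappa(t)$ decays faster than any power of $|t|$. All the $\Gamma_{k,i}$ converge, and (25) has the asymptotic expansion $\sum_j\varepsilon^{k-2+2j}c_{k,j}$.

By the relation between moments and cumulants, the moments of the right side of (13) are the asymptotic expansions of the moments of $X$. By (8), the same holds for the left side. So at each order in $\varepsilon$, the two sides have equal moments.

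For (11) we have $\Psi_\varepsilon=e^{\varepsilon^2}(x-\varepsilon f(y))$, so the $\mathcal K_k$ have polynomial coefficients. Moreover,

$$\mathcal A=s^2\partial^2+x\partial,\qquad\mathcal A\mathbf n^{(j)}=-(j+1)\mathbf n^{(j)}.$$

By (6), each $\rho_k$ is therefore a polynomial times $\mathbf n$. The same is true of each coefficient on the right of (13). A function of this form is determined by its moments, which proves (13). ∎

*Proof of Proposition 5.* Let $g$ be the shift on $Y=\{\pm1\}^{\mathbb Z}$ with the uniform Bernoulli measure. Take $d_Y(\omega,\omega')$ proportional to $\sum_{j\in\mathbb Z}(|j|+1)^{-q-1}|\omega_j-\omega_j'|$, and let

$$f(\omega)=\sum_{j\ge0}(j+1)^{-q-1}\omega_{-j}.$$

Then $f$ is Lipschitz and centred, and $(M_q)$ holds with $\mathcal D_j=\sigma(\omega_j)$. The correlations $C(j)=\mathbb E[f(y_0)f(y_j)]$ are positive and comparable to $(j+1)^{-q-1}$, so $\Gamma_2>0$. By (25),

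$$\frac{1-e^{-2\tau}}{\tau}\,\mathbb EX^2=C(0)+2\sum_{j\ge1}e^{-\tau j}C(j). \tag{26}$$

Let $r=\lfloor q\rfloor$. For $v>0$, the difference between $e^{-v}$ and its Taylor polynomial of degree $r$ has constant sign, and its size is comparable to $\min(v^r,v^{r+1})$. The right side of (26) is therefore a polynomial in $\tau$ plus a remainder whose size is comparable to

$$\sum_{j\ge1}j^{-q-1}\min\big((\tau j)^r,(\tau j)^{r+1}\big)\asymp\tau^q=\varepsilon^{2q}.$$

Suppose that (7) held at order $N$. Since $|X|\le R/\varepsilon$, integrating (7) against $2x$ over $I_\varepsilon$ would show that the left side of (26) is a polynomial in $\varepsilon$ plus $O(\varepsilon^{N-1})$. If $N-1>2q$, some polynomial in $\varepsilon$ would then have size comparable to $\varepsilon^{2q}$. This is impossible, because $2q$ is not an integer. ∎
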